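# A short proof of the pitchfork bifurcation of twisted states in oscillator rings with higher-order interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bick, Böhle and Kuehn showed that twisted states in a ring of phase oscillators with pair, triplet and quadruplet interactions undergo a pitchfork bifurcation, and they computed its coefficients. We give a short, self-contained proof with a sharper remainder. The three interactions are written as one integral of $\sin(\alpha+\Delta v)$, where $\Delta$ is a difference operator. Analyticity then follows from one Banach algebra bound, and all coefficients come from one small table. We treat the coupling kernel itself as a parameter, so the expansion requires no differentiation of the equation with respect to parameters.

## 1. Statement and previous work

### The model

Let $\mathbb S=\mathbb R/\mathbb Z$. For an even kernel $W\in L^2(\mathbb S)$ and $\lambda,\mu\in\mathbb R$, consider

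$$
\begin{aligned}
\dot\Theta(x)={}&\int W(y-x)\sin\big(\Theta(y)-\Theta(x)\big)\,dy\\
&+\lambda\iint W(z+y-2x)\sin\big(\Theta(z)+\Theta(y)-2\Theta(x)\big)\,dy\,dz\\
&+\mu\iiint W(z-y+w-x)\sin\big(\Theta(z)-\Theta(y)+\Theta(w)-\Theta(x)\big)\,dw\,dy\,dz .
\end{aligned}\tag{1}
$$

The parameter is $p=(W,\lambda,\mu)\in E:=L^2_{\rm even}(\mathbb S)\times\mathbb R^2$. The model of [1] has $W=W_r$, the indicator function of $[-r,r]$.

Fix $q\in\mathbb N$ and write $\Theta(x)=2\pi qx+v(x)$, so that $v=0$ is the $q$-twisted state. We factor out constant phase shifts by working in
$$X=H^1(\mathbb S)/\{\text{constants}\},\qquad \|v\|=\|v'\|_{L^2}.$$
Let $F(v,p)\in X$ be the right side of (1). Its zeros are the *equilibria*.

Put $u_k(x)=\sin 2\pi kx$ and fix $\ell\ge1$. Let $Q$ be the Fourier projection onto $N=\operatorname{span}\{\sin2\pi\ell x,\cos 2\pi\ell x\}$.

With $\hat W(k)=2\int W(t)\cos (2\pi kt)\,dt$, define
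$$A_k=\tfrac14\big(\hat W(q+k)+\hat W(q-k)\big),\qquad B_k=\tfrac14\big(\hat W(q+k)-\hat W(q-k)\big).$$
The coefficients in the theorem are the following functions of $p$:

$$
\begin{aligned}
\xi_k&=A_k-(1+2\lambda+\mu)A_0,\\
c_2&=\tfrac12B_{2\ell}-(1-\lambda)B_\ell,\qquad c_3=\tfrac12B_{2\ell}-B_\ell,\\
c_5&=\tfrac14\big(A_{2\ell}-4A_\ell+3A_0+\lambda(4A_\ell+16A_0)+\mu(2A_\ell+7A_0)\big),\\
\beta&=-\frac{c_2}{2\xi_{2\ell}},\qquad \gamma=\frac12\Big(c_5-\frac{c_2c_3}{\xi_{2\ell}}\Big).
\end{aligned}\tag{2}
$$

Let $p(s)=(W_{r(s)},\lambda(s),\mu(s))$, where $r,\lambda,\mu$ are smooth and $0<r<\frac12$. Assume that at $p_0=p(0)$
$$\xi_\ell(p_0)=0,\qquad \inf_{k\ge1,\ k\ne\ell}|\xi_k(p_0)|>0. \tag{H}$$
Set $\gamma_1=\gamma(p_0)$ and $\gamma_2=\frac{d}{ds}\xi_\ell(p(s))\big|_{s=0}$.

**Theorem 1.** *Assume (H). For small $a,s\in\mathbb R$ there is a unique small $v=v(a,s)\in X$ with $Qv=au_\ell$ and $F(v,p(s))\in N$. It is odd in $x$, and*
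$$F(v(a,s),p(s))=h(a,s)\,u_\ell$$
*for a real function $h$ that is odd in $a$. The equilibria near $0$ are exactly the translates of those $v(a,s)$ for which $h(a,s)=0$. Uniformly for small $s$,*

$$
\begin{aligned}
v(a,s)&=au_\ell+\beta(p(s))\,a^2u_{2\ell}+O(|a|^3),\\
h(a,s)&=\xi_\ell(p(s))\,a+\gamma(p(s))\,a^3+O(|a|^5).
\end{aligned}\tag{3}
$$

*In particular,*
$$h(a,s)=a(\gamma_1a^2+\gamma_2s)+O\big(|a|^5+|s||a|^3+s^2|a|\big).\tag{4}$$

### Previous results

The linear stability of twisted states under pair coupling was studied by Wiley, Strogatz and Girvan [2] and by Girnyk, Hasler and Maistrenko [3].

The reduction, the coefficients and the expansion above are due to Bick, Böhle and Kuehn. Their main theorem [1, Theorem 3.11] is (4) with the larger remainder $O(a^4+|s|a^2+s^2)$. Their assumptions include (H).

To compare the statements, choose in each class of $X$ the representative that vanishes at $x=0$. Then $X$, $F$ and the translations become their $H^1_0$ (with an equivalent norm), $F^q$ and $B_\phi$. Our $h$ is their $h=\hat\Phi^\dagger$. Our $\xi_k,c_2,c_3,c_5$ are their $c_1(q,k,p)$, $c_2(q,\ell,p)$, $c_3(q,2\ell,\ell,p)$, $c_5(q,\ell,p)$.

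Later, Yagasaki [4] treated pair coupling with $\ell=1$ by center manifold reduction, allowing a phase lag. Bick, Böhle and Omel'chenko [5] studied Hopf bifurcations for different kernels, building on [1]. I know of no proof of the full statement other than that of [1].

### What is new

The contribution is the proof. Lyapunov–Schmidt reduction, the inheritance of symmetry through uniqueness, and the matching of power series are classical ideas [6, 7]. The savings come from formula (5) below and from expanding at fixed $p\in E$.

| In [1] | Here |
|---|---|
| Term-by-term estimates for Fréchet derivatives of all orders, written out for $\lambda=\mu=0$ (Appendix C) | One bound covering all three interactions (Step 1) |
| Evaluation of multilinear derivatives, with the calculation omitted (Lemma 3.7) | One table, fully derived (Step 2) |
| Two reductions and their comparison (Theorem 3.2 to Lemma 3.6) | One implicit function (Step 3) |
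| Third-order chain rules and mixed parameter derivatives (Lemmas 3.8–3.10, §3.4) | Three linear equations (Step 4) |

Section 2 is the entire proof of Theorem 1. Section 3 recovers the consequences drawn in [1] about the bifurcating branch and its stability. It also justifies smooth dependence on $r$, which [1] uses but which does not follow from smoothness in $v$.

The proof of Theorem 1 uses two standard facts.

- $H^1(\mathbb S)$ is a Banach algebra: $\|fg\|_{H^1}\le C\|f\|_{H^1}\|g\|_{H^1}$.
- *The analytic implicit function theorem* [8, §4.5]. Let $G(v,e)$ be an analytic map between Banach spaces, with $G(0,e_0)=0$ and $D_vG(0,e_0)$ invertible. Then there are balls about $0$ and $e_0$ such that, for each $e$ in the second, $G(\cdot,e)$ has exactly one zero in the first. This zero is analytic in $e$.

An analytic map extends locally to a bounded holomorphic map of the complexified spaces, so Cauchy's estimates apply to it.

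## 2. Proof of Theorem 1

### Step 1. One integral

In each term of (1), take the argument $t$ of $W$ as an integration variable, and measure the remaining variables from $x$. Put $\alpha=2\pi qt$. The argument of the sine becomes $\alpha+\Delta v(x)$, where $\Delta$ is, respectively,

$$
\begin{aligned}
\Delta^{(1)}v(x)&=v(x+t)-v(x),\\
\Delta^{(2)}v(x)&=v(x+y)+v(x+t-y)-2v(x),\\
\Delta^{(3)}v(x)&=v(x+y)+v(x+z)-v(x+y+z-t)-v(x).
\end{aligned}
$$

For an expression $f$ involving $\Delta$, let $f^{(j)}$ be its value with $\Delta=\Delta^{(j)}$, and write
$$\langle f\rangle=\int_{\mathbb S^3}W(t)\big(f^{(1)}+\lambda f^{(2)}+\mu f^{(3)}\big)\,dt\,dy\,dz .$$
Since $\langle\sin\alpha\rangle=0$, we have
$$F(v,p)=\big\langle\sin(\alpha+\Delta v)\big\rangle=\sum_{m\ge1}\frac1{m!}\big\langle\sin^{(m)}(\alpha)\,(\Delta v)^m\big\rangle .\tag{5}$$

Because $H^1$ is a Banach algebra, the $m$-th term is a continuous $X$-valued polynomial in $(v,p)$ whose value has norm at most
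$$\|W\|_{L^2}(1+|\lambda|+|\mu|)\,(C\|v\|)^m/m!.$$
This also holds for complex $v$ and $p$. Hence $F:X\times E\to X$ is analytic, and $F(0,p)=0$.

By (5), $F$ commutes with translations. It also commutes with the reflection $(\sigma v)(x)=-v(-x)$, as the substitution $(t,y,z)\mapsto(-t,-y,-z)$ shows.

### Step 2. The coefficients

By (5), $F=Lv+F_2(v,v)+F_3(v)+O(\|v\|^4)$, where
$$Lv=\langle\cos\alpha\,\Delta v\rangle,\quad F_2(v,w)=-\tfrac12\langle\sin\alpha\,\Delta v\,\Delta w\rangle,\quad F_3(v)=-\tfrac16\langle\cos\alpha\,(\Delta v)^3\rangle .$$

Fix $k\ge1$. Put $\theta=2\pi kx$ and $(T,Y,Z)=(e^{2\pi ikt},e^{2\pi iky},e^{2\pi ikz})$. Then $\Delta e^{i\theta}=De^{i\theta}$, where $D$ is, respectively,
$$T-1,\qquad Y+T/Y-2,\qquad Y+Z-YZ/T-1 .$$
Likewise $\Delta e^{2i\theta}=\tilde De^{2i\theta}$, where a tilde means that $T,Y,Z$ are replaced by their squares. Thus $\Delta u_k=\operatorname{Im}(De^{i\theta})$, and the product formulas for sines give

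$$
\begin{aligned}
(\Delta u_k)^2&=\tfrac12|D|^2-\tfrac12\operatorname{Re}(D^2e^{2i\theta}),\\
\Delta u_k\,\Delta u_{2k}&=\tfrac12\operatorname{Re}(\tilde D\bar De^{i\theta})-\tfrac12\operatorname{Re}(\tilde DDe^{3i\theta}),\\
(\Delta u_k)^3&=\tfrac34\operatorname{Im}(D^2\bar De^{i\theta})-\tfrac14\operatorname{Im}(D^3e^{3i\theta}).
\end{aligned}
$$

The term $|D|^2$ is constant in $x$, so it vanishes in $X$. For $k=\ell$, the projection $Q$ removes the third harmonics.

Integration over $y$ and $z$ keeps only the monomials free of $Y$ and $Z$. The results are:

| | $D$ | $D^2$ | $\tilde D\bar D$ | $D^2\bar D$ |
|---|---|---|---|---|
| pair | $T-1$ | $T^2-2T+1$ | $-T^2+T+1-T^{-1}$ | $-T^2+3T-3+T^{-1}$ |
| triplet | $-2$ | $2T+4$ | $4$ | $-4T-16$ |
| quadruplet | $-1$ | $1$ | $1$ | $-2T-7$ |

The first row is direct multiplication. For the other two, write $D=M-d$, with $d=2$ and $d=1$ respectively. The means of $M$, $\tilde M$ and $\tilde M\bar M$ vanish. So the four entries are the means of
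$$-d,\qquad M^2+d^2,\qquad d^2,\qquad M^2\bar M-dM^2-2d|M|^2-d^3 .$$
The means of $(M^2,|M|^2,M^2\bar M)$ are $(2T,2,0)$ for $M=Y+T/Y$, and $(0,3,-2T)$ for $M=Y+Z-YZ/T$. This gives the table.

It remains to integrate over $t$. Since $W$ is even, for $j\in\mathbb Z$ and $\varphi\in\mathbb R$,
$$\int W\cos\alpha\,\operatorname{Im}(T^je^{i\varphi})\,dt=A_{jk}\sin\varphi,\qquad \int W\sin\alpha\,\operatorname{Re}(T^je^{i\varphi})\,dt=B_{jk}\sin\varphi .$$
So we replace $T^j$ by $A_{jk}$ in the two outer columns and by $B_{jk}$ in the two inner ones, and add the rows with weights $1,\lambda,\mu$. Using $A_{-k}=A_k$, $B_{-k}=-B_k$ and $B_0=0$, we obtain exactly the quantities in (2):

$$
\begin{aligned}
Lu_k&=\xi_ku_k,& F_2(u_\ell,u_\ell)&=\tfrac12c_2u_{2\ell},\\
QF_2(u_\ell,u_{2\ell})&=\tfrac12c_3u_\ell,& QF_3(u_\ell)&=\tfrac12c_5u_\ell .
\end{aligned}\tag{6}
$$

### Step 3. The reduction

Since $L$ commutes with translations, it multiplies the whole $k$-th Fourier mode by $\xi_k$. In particular, it commutes with $Q$ for every $p$. By (H) and Parseval's identity, $L$ is invertible on $\ker Q$ at $p_0$, and hence for all $p$ near $p_0$.

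For $\eta\in N$, the conditions $Qv=\eta$ and $F(v,p)\in N$ together say that
$$Qv+(I-Q)F(v,p)=\eta .$$
The $v$-derivative of the left side at $(0,p_0)$ is the invertible operator $Q+(I-Q)L$. So there is a unique small solution $v=V(\eta,p)$, analytic in $(\eta,p)$.

Translations and $\sigma$ are linear isometries that commute with $F$ and $Q$. By uniqueness they commute with $V(\cdot,p)$. This has three consequences.

1. Since $\sigma u_\ell=u_\ell$, both $V(au_\ell,p)$ and its image under $F$ are odd. The image lies in $N$, so it equals $H(a,p)u_\ell$ for a real analytic function $H$.
2. Translation by $1/(2\ell)$ acts as $-1$ on $N$, so $H$ is odd in $a$.
3. A small equilibrium $v$ equals $V(Qv,p)$, and $Qv$ is a translate of some $au_\ell$. So the small equilibria are exactly the translates of those $V(au_\ell,p)$ with $H(a,p)=0$.

Set $v(a,s)=V(au_\ell,p(s))$ and $h(a,s)=H(a,p(s))$. These are defined for small $s$, because $\|W_r-W_{r'}\|_{L^2}^2=2|r-r'|$ makes $p(s)$ continuous in $E$.

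### Step 4. Comparing powers of $a$

Fix $p$ near $p_0$. By uniqueness $V(0,p)=0$, so we can expand
$$V(au_\ell,p)=\sum_{n\ge1}v_na^n,\qquad H(a,p)=\sum_{n\ge1}h_na^n.\tag{7}$$
Here $Qv_1=u_\ell$, $Qv_n=0$ for $n\ge2$, and $h_n=0$ for even $n$. The first three orders of the identity $F(V(au_\ell,p),p)=H(a,p)u_\ell$ are
$$Lv_1=h_1u_\ell,\qquad Lv_2+F_2(v_1,v_1)=0,\qquad Lv_3+2F_2(v_1,v_2)+F_3(v_1)=h_3u_\ell .$$

Now use (6) and the invertibility of $L$ on $\ker Q$. The first equation gives $v_1=u_\ell$ and $h_1=\xi_\ell$. The second gives $v_2=\beta u_{2\ell}$. Applying $Q$ to the third gives
$$h_3=\beta c_3+\tfrac12c_5=\gamma .$$

By analyticity, the tails of (7) are bounded uniformly for $p$ near $p_0$. This proves (3).

Finally, $\hat W_r(k)=2\sin(2\pi kr)/(\pi k)$ for $k\neq0$, and $\hat W_r(0)=4r$. So the explicit coefficients (2) are smooth in $s$. Inserting $\xi_\ell(p(s))=\gamma_2s+O(s^2)$ and $\gamma(p(s))=\gamma_1+O(|s|)$ into (3) gives (4). ∎

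## 3. The branch and its stability

To obtain a smooth branch we need $h$ to be smooth in $s$. This is not automatic, because $F$ is not $C^2$ as a function of $(v,r)$. Indeed, the functions
$$\partial_r\xi_k=2\cos(2\pi qr)\big(\cos(2\pi kr)-1-2\lambda-\mu\big),\qquad k\ge1,$$
are not equicontinuous on any interval, so $r\mapsto L$ is not $C^1$ in operator norm. The series (7) avoids this difficulty.

**Lemma 2.** *Near $(a,s)=(0,0)$, the series (7) with $p=p(s)$ converge uniformly together with all their derivatives in $a$, $s$ and $x$.*

*Proof.* The equation at order $n\ge2$ is $Lv_n+R_n=h_nu_\ell$, where $R_n$ is a finite linear combination of terms
$$\big\langle\sin^{(m)}(\alpha)\,\Delta v_{n_1}\cdots\Delta v_{n_m}\big\rangle,\qquad m\ge2,\quad n_1+\dots+n_m=n.$$
By induction, $v_n$ is a trigonometric polynomial of degree at most $n\ell$, and $v_n,h_n$ depend on $W$ only through the $\hat W(k)$ with $|k|\le q+n\ell$. Indeed, the expression in brackets has degree at most $n\ell$ in $x$ and at most $q+n\ell$ in $t$, and we divide only by $\xi_k$ with $k\le n\ell$, $k\neq\ell$.

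Let $\Pi_n$ be the Fourier truncation to $|k|\le q+n\ell$. Without changing $v_n$ or $h_n$, we may replace $p(s)$ by
$$p_n(s)=\big(W_{r(0)}+\Pi_n(W_{r(s)}-W_{r(0)}),\ \lambda(s),\ \mu(s)\big).$$
This point is no farther from $p_0$ than $p(s)$ is. By the formula for $\hat W_r(k)$, the curve $p_n$ is smooth in $E$, with $j$-th derivative $O_j(n^j)$.

Cauchy's estimates give a $\rho>0$ and a fixed ball about $p_0$ on which the $j$-th $p$-derivatives of $v_n$ and $h_n$ are $O_j(\rho^{-n})$. Their $j$-th $s$-derivatives are therefore $O_j(n^j\rho^{-n})$. Each $x$-derivative costs a further factor $O(n)$. So all differentiated series converge uniformly for $|a|\le\rho/2$. ∎

**Corollary 3** (cf. [1, §§3.3–3.5]). *Assume (H) and $\gamma_2\ne0$.*

**(a)** *There is a smooth function $S(\tau)=-(\gamma_1/\gamma_2)\tau+O(\tau^2)$ such that the nonzero equilibria near $(v,s)=(0,0)$ are exactly the translates of*
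$$U_a=v(a,S(a^2))\quad\text{at}\quad s=S(a^2),\qquad a>0\text{ small}.$$

**(b)** *If $\gamma_1\ne0$, these equilibria exist precisely for the small $s$ with $\gamma_2s/\gamma_1<0$. With $a_*=\sqrt{-\gamma_2s/\gamma_1}$,*
$$U_a=a_*u_\ell+\beta(p_0)\,a_*^2u_{2\ell}+O(|s|^{3/2}).$$

**(c)** *The linearization $J$ of $F$ at $U_a$ has two eigenvalues near zero, counted with multiplicity. They are $0$ and $\nu=2\gamma_1a^2+O(a^3)$. The rest of its spectrum lies within $O(a)$ of $\{\xi_k(p_0):k\ne\ell\}$.*

*Proof.* (a) We have $h(a,s)=a\,g(a^2,s)$, where $g(\tau,s)=\sum_{n\ge0}h_{2n+1}(p(s))\tau^n$. The bounds in Lemma 2 show that $g$ is smooth. At the origin, $g=0$, $g_\tau=\gamma_1$ and $g_s=\gamma_2$. The scalar implicit function theorem solves $g=0$ as $s=S(\tau)$, and Theorem 1 gives the claim.

(b) Inverting $S$ gives $a^2=-\gamma_2s/\gamma_1+O(s^2)$, so $a=a_*+O(|s|^{3/2})$. Substitute this into (3).

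(c) Since $\|p(S(a^2))-p_0\|_E=O(a)$, the operator $J$ differs by $O(a)$ from $L$ at $p_0$, which is self-adjoint. By the Neumann series for the resolvent, the spectrum of $J$ lies within $O(a)$ of that of $L$. For the same reason, the Riesz projection $P$ for the part of the spectrum near zero is $Q+O(a)$.

As $U_a$ is odd, $J$ commutes with $\sigma$. Hence the range of $P$ is the sum of two invariant lines, one even and one odd. The function $U_a$ is smooth by Lemma 2, and translation invariance gives $JU_a'=0$. So the even line has eigenvalue $0$.

Let $\nu$ be the eigenvalue on the odd line. Differentiate $F(v(a,s),p(s))=h(a,s)u_\ell$ in $a$ at fixed $s$, and apply $P$:
$$\nu\,P\,\partial_av=(\partial_ah)\,Pu_\ell .$$
Both $P\partial_av$ and $Pu_\ell$ equal $u_\ell+O(a)$. On the branch $g=0$, so $\partial_ah=2a^2g_\tau=2\gamma_1a^2+O(a^4)$. This gives the formula for $\nu$. ∎

Suppose in addition that $\sup_{k\ne\ell}\xi_k(p_0)<0$. Then, for small $s$, the twisted state is linearly stable when $\gamma_2s<0$ and linearly unstable when $\gamma_2s>0$. If $\gamma_1<0$, the bifurcation is supercritical and the new equilibria are linearly stable modulo translations. If $\gamma_1>0$, it is subcritical and they are linearly unstable.

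## References

1. C. Bick, T. Böhle, C. Kuehn, *Phase oscillator networks with nonlocal higher-order interactions: twisted states, stability and bifurcations*, arXiv:2206.01951; SIAM J. Appl. Dyn. Syst. 22 (2023). Numbering and comments refer to the arXiv text.
2. D. A. Wiley, S. H. Strogatz, M. Girvan, *The size of the sync basin*, Chaos 16 (2006), 015103.
3. T. Girnyk, M. Hasler, Y. Maistrenko, *Multistability of twisted states in non-locally coupled Kuramoto-type models*, Chaos 22 (2012), 013114.
4. K. Yagasaki, *Bifurcations of twisted solutions in a continuum limit for the Kuramoto model on nearest neighbor graphs*, arXiv:2510.22663.
5. C. Bick, T. Böhle, O. E. Omel'chenko, *Hopf bifurcations of twisted states in phase oscillators rings with nonpairwise higher-order interactions*, arXiv:2310.15698.
6. H. Kielhöfer, *Bifurcation Theory*, 2nd ed., Springer, 2012.
7. M. Golubitsky, I. Stewart, D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. II, Springer, 1988.
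8. B. Buffoni, J. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press, 2003.
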